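\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PG}{PG}

\title{Completing scattered subspaces and rank-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $h$-scattered subspace of $V(r,q^n)$ is contained in one of the largest possible dimension $\lfloor rn/(h+1)\rfloor$, provided that its own dimension is below this value by a constant which does not depend on $r$. We also prove that every linear rank-metric code becomes a subcode of a linear MRD-code with the same minimum distance once a bounded number of zero coordinates is appended. For matrix codes we show that this number must grow with $q$.
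\end{abstract}

\medskip

\noindent
{\bf MSC:} 51E20; 05B25; 94B05\\
{\bf Keywords:} Scattered subspaces; MRD-codes; Completion problems

\section{Introduction}

Maximum scattered subspaces, and the MRD-codes attached to them, are usually obtained from very special polynomials. For instance, Bartoli, Csajb\'ok and Montanucci \cite{BCM} showed that the binomials $bx^q+x^{q^4}$ give exactly $\lfloor (q^2+q+1)(q-2)/2\rfloor$ classes in $\F_{q^6}\times\F_{q^6}$, under the action of $\mathrm{GL}(2,q^6)$. In this paper we ask which structures can occur \emph{inside} an optimal one. First we show that every scattered subspace which is not too close to the upper bound can be completed to an optimal one in the same space. Then we embed arbitrary linear rank-metric codes in MRD-codes, and we study the cost of the embedding.

Let $V=V(r,q^n)$ be an $r$-dimensional vector space over $\F_{q^n}$ and let $1\leq h<n$. Dimensions are taken over $\F_q$ unless another field is named. We call an $\F_q$-subspace $U$ of $V$ \emph{$h$-scattered} if any set of at most $h+1$ vectors of $U$ which is independent over $\F_q$ is also independent over $\F_{q^n}$. When $U$ spans $V$ and $r>h$ this is the notion of \cite{CMPZullo}; we do not require $U$ to span $V$. The case $h=1$ gives the scattered subspaces of Blokhuis and Lavrauw \cite{BL}. One always has
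\begin{equation}
\label{bound}
\dim U\leq \frac{rn}{h+1},
\end{equation}
and $U$ is called \emph{maximum} if equality holds. Maximum scattered subspaces exist whenever $rn$ is even; see \cite{BBL,BGMP,BL,CMPZ}. Recently Giannoni and Neri \cite{GN} proved that maximum $h$-scattered subspaces exist whenever $h+1$ divides $rn$ and $r$ is large in terms of $n$ and $h$; see also \cite{Gia}.

The \emph{rank} of a word of $\F_{q^n}^N$ is the dimension of the $\F_q$-span of its coordinates. A code $\cC\leq \F_{q^n}^N$ with minimum rank distance at least $d$ satisfies $\dim \cC\leq N(n-d+1)$. For $N\geq n$, the codes attaining this bound are the MRD-codes \cite{Del}. For their relation with scattered subspaces we refer to \cite{Sheekey,ZZ}.

Whether a partial structure can be completed is a classical question in combinatorics; see \cite{Evans} for Latin squares and \cite{BH} for Steiner triple systems. In our setting, adding one vector at a time brings a scattered subspace to dimension larger than $(r-1)n/2$, cf.\ \cite{BL}, but the process can then stop. Indeed, Bartoli, Giannoni, Marino and Neri \cite{BGMN} found an infinite family of scattered subspaces which are maximal under inclusion without being of the largest dimension. Non-extendable matrix codes are studied in \cite{BR}. We are not aware of any earlier completion theorem for these objects.

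Put
\[C(q,n,k):=5n^4\gauss{n}{k}.\]
Our main results are the following.

\begin{theorem}
\label{mainthm}
Let $U$ be an $h$-scattered subspace of $V=V(r,q^n)$, and put
\[m=\left\lfloor \frac{rn}{h+1}\right\rfloor-\dim U,\qquad C=C(q,n,h+1).\]
If $m\geq C$, then $U$ is contained in an $h$-scattered subspace $\widetilde U$ of $V$ of dimension $\lfloor rn/(h+1)\rfloor$. If, in addition, $W$ is an $\F_{q^n}$-subspace containing $U$ and $\dim V/W\geq m+C$, then $\widetilde U$ can be chosen so that $\widetilde U\cap W=U$.
\end{theorem}

\begin{theorem}
\label{codethm}
Let $\ell\mid n$, $2\leq d\leq n$ and $M\geq N+C(q,n,d-1)$. Let $\cC\leq \F_{q^n}^N$ be an $\F_{q^\ell}$-linear code with minimum distance at least $d$. Then $\cC\times\{0\}^{M-N}$ is contained in an $\F_{q^\ell}$-linear code of length $M$ with minimum distance at least $d$ and with dimension $\lfloor M(n-d+1)/\ell\rfloor$ over $\F_{q^\ell}$. This is an MRD-code whenever $\ell\mid M(d-1)$.
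\end{theorem}

The choices $\ell=1$ and $\ell=n$ give the two usual notions of linearity. Thus no linear code is forbidden as a subcode of a long MRD-code, and the number of extra coordinates depends neither on the code nor on its length. For $U=\{0\}$, Theorem \ref{mainthm} is only an existence statement, and in the divisible case the threshold of \cite{GN} is preferable since it does not depend on $q$. The point here is that $U$ is arbitrary. The theorem says nothing for small $r$; in particular it does not decide the largest dimension of a scattered subspace of $V(3,q^n)$ for $n$ odd.

The constant is large, and we do not know its true order. However, in Theorem \ref{codethm} it cannot be made independent of $q$.

\begin{theorem}
\label{lowerthm}
Let $n\geq 3$, $N\geq 30$ and $q\geq 4N^4$. There is an $\F_q$-linear code $\cC\leq\F_{q^n}^N$ with minimum distance at least $2$ such that, for $N\leq M\leq 4N/3$, no $\F_q$-linear code of length $M$, dimension $M(n-1)$ and minimum distance at least $2$ contains $\cC\times\{0\}^{M-N}$.
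\end{theorem}

Hence, for $\ell=1$ and $d=2$, the constant must be at least of order $q^{1/4}$. We have no such lower bound for Theorem \ref{mainthm}.

We describe the method. Both completion problems ask that a linear map be injective on each member of a list of subspaces, as in the common complement approach of Gruica and Ravagnani \cite{GR}. The length of the list does not depend on $r$ or $N$, but it is in general much larger than $q$, so a union bound fails for the last few vectors. As in the absorption methods of design theory (see \cite{Keevash}), we choose almost everything at random and finish by an exact construction. The key step is Proposition \ref{random}: whatever the initial object is, after the random step the remaining cokernels are linearly independent. They can then be filled separately, cf.\ Proposition \ref{last}. Theorem \ref{lowerthm} is proved in Section \ref{sec:q} by means of plane curves through a closed point in general position.

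\section{Preliminary results}

Throughout, $L=\F_{q^\ell}$, and $E$, $Y$ are finite vector spaces over $L$, with
\[n=\dim E\geq 2,\qquad y=\dim Y.\]
We fix a non-empty family $\cD$ of $k$-dimensional $\F_q$-subspaces of $E$, where $k\geq 1$. We will use the standard estimate
\begin{equation}
\label{gauss}
|\cD|\leq \gauss{n}{k}<4q^{k(n-k)}\leq q^{\beta},\qquad \beta:=k(n-k)+2.
\end{equation}
A list $\bH=(H_1,\ldots,H_N)$ of elements of $\Hom_L(E,Y)$, possibly empty, defines the $L$-linear map
\[\bH\colon E^N\to Y,\qquad (x_1,\ldots,x_N)\mapsto H_1(x_1)+\cdots+H_N(x_N).\]
We say that $\bH$ is \emph{$\cD$-injective} if it is injective on $D^N$ for every $D\in\cD$. This forces $kN\leq y$. If $E=\F_{q^n}$ and $\cD$ consists of all the $k$-dimensional subspaces, then $\bH$ is $\cD$-injective exactly when the code $\ker\bH$ has minimum distance larger than $k$.

The next lemma is the well-known parity-check description of $h$-scattered subspaces. It also proves \eqref{bound}.

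\begin{lemma}
\label{dictionary}
Let $L=E=\F_{q^n}$, $Y=V$, $k=h+1$, and let $\cD$ consist of all the $k$-dimensional subspaces of $E$. For $u_1,\ldots,u_N\in V$ put $H_j(x)=xu_j$. Then $\bH$ is $\cD$-injective if and only if $u_1,\ldots,u_N$ is an $\F_q$-basis of an $h$-scattered subspace.
\end{lemma}
\begin{proof}
A dependence of the $u_j$ over $\F_q$ is a word of rank one in $\ker \bH$, so we may assume that they are a basis of some subspace $U$. A word $x$ of rank $t$ can be written as $x_j=\sum_{a=1}^t c_{ja}d_a$, where $d_1,\ldots,d_t$ are independent over $\F_q$ and $(c_{ja})$ is a matrix of rank $t$ over $\F_q$. Then $\bH(x)=\sum_a d_av_a$, where the vectors $v_a=\sum_j c_{ja}u_j\in U$ are independent over $\F_q$. So a non-zero word of rank at most $k$ in $\ker\bH$ shows that $U$ is not $h$-scattered. Conversely, expand in the basis $u_1,\ldots,u_N$ a non-trivial $\F_{q^n}$-relation among at most $k$ vectors of $U$ which are independent over $\F_q$. This gives a non-zero word of rank at most $k$ in $\ker \bH$.
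\end{proof}

We now dualize. Put $Y^*=\Hom_L(Y,L)$ and $T=Y^*\otimes_L E$. The pairing $\langle\phi,z\rangle=\Tr_{L/\F_q}(\phi(z))$ between $Y^*$ and $Y$ is non-degenerate. Each $H\in\Hom_L(E,Y)$ defines an $\F_q$-linear functional $\widehat H$ on $T$ by
\[\widehat H(\phi\otimes x)=\langle \phi,H(x)\rangle.\]
For $D\in\cD$ put
\begin{eqnarray*}
K_D&=&\{\gamma\in L : \gamma D\subseteq D\},\\
\Phi_D(\bH)&=&\{\phi\in Y^* : \widehat H_1,\ldots,\widehat H_N \mbox{ vanish on } \phi\otimes D\}.
\end{eqnarray*}
Note that $K_D$ is a subfield of $L$ containing $\F_q$.

\begin{lemma}
\label{duality}
\begin{itemize}
\item[(i)] The map $H\mapsto\widehat H$ is a bijection from $\Hom_L(E,Y)$ onto the space of all $\F_q$-linear functionals on $T$.
\item[(ii)] $\Phi_D(\bH)$ is a vector space over $K_D$ and it is the annihilator of $\bH(D^N)$. If $\bH$ is injective on $D^N$, then $\dim\Phi_D(\bH)=y-kN$.
\item[(iii)] For $\gamma\in L^*$, $\bH$ is injective on $D^N$ if and only if it is injective on $(\gamma D)^N$.
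\end{itemize}
\end{lemma}
\begin{proof}
The map in (i) is $\F_q$-linear and injective, and both spaces have dimension $ny/\ell$. For $\kappa\in K_D$ we have $\kappa\phi\otimes D=\phi\otimes\kappa D\subseteq\phi\otimes D$, which gives the first claim of (ii). The others follow from the definition of $\widehat H$. Part (iii) holds because $\bH$ is $L$-linear.
\end{proof}

The following two results are needed only in Section \ref{sec:q}. The first is a standard case of the Hilbert--Burch theorem.

\begin{result}[{\cite[Chapter 3]{Eis}}]
\label{HB}
Let $Z$ be a set of $\binom{N+1}{2}$ points of $\PG(2,\overline{\F}_q)$ which is defined over $\F_q$ and lies on no curve of degree $N-1$. Then the homogeneous ideal of $Z$ is generated by the maximal minors of an $(N+1)\times N$ matrix of linear forms over $\F_q$.
\end{result}

\begin{result}[\cite{AP}]
\label{HW}
An absolutely irreducible projective plane curve of degree $e$ over $\F_q$ has at least $q+1-(e-1)(e-2)\sqrt q$ rational points.
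\end{result}

\section{The proof of the completion theorems}

Theorems \ref{mainthm} and \ref{codethm} will both follow from the next statement.

\begin{theorem}
\label{general}
Put $C=5n^4|\cD|$. Let $\bH$ be a $\cD$-injective list of length $N$ and suppose that $m:=\lfloor y/k\rfloor-N\geq C$. Then $m$ further maps can be appended to $\bH$ so that the list remains $\cD$-injective. Moreover, if $\Psi$ is an $\F_q$-subspace of $T$ with $\dim\Psi\geq m+C$, then the new maps can be chosen so that their $m$ functionals are linearly independent on $\Psi$.
\end{theorem}

If no $\Psi$ is given, everything concerning it in the proof should be ignored.

Choose $D_1,\ldots,D_b\in\cD$ so that every member of $\cD$ is an $L^*$-multiple of exactly one of them. By Lemma \ref{duality}(iii) it is enough to obtain injectivity for these $b\leq|\cD|$ subspaces. Write $K_i=K_{D_i}$ and $\Phi_i=\Phi_{D_i}(\bH)$. Put
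\[m_0=\left\lceil\frac{\beta+2}{k}\right\rceil,\qquad m_1=m-m_0,\qquad \delta=y-k(N+m_1),\qquad J=b\delta.\]
Then $\dim\Phi_i=km_1+\delta$ for each $i$. Since $km_0\leq\delta\leq km_0+k-1$, and $n\geq 2$, we have
\begin{equation}
\label{delta}
\beta+2\leq\delta\leq\beta+2k=k(n+2-k)+2\leq \tfrac32 n^2.
\end{equation}
Also $\beta\leq\frac34n^2$, $\ell\leq n\leq\frac12n^2$ and $m_0\leq\delta\leq\frac78n^4$. Hence
\begin{equation}
\label{m1}
J(\beta+\ell+\delta)\leq \tfrac32\cdot\tfrac{11}{4}\,bn^4=\tfrac{33}{8}\,bn^4\leq m_1.
\end{equation}
We will choose $m_1$ maps at random and construct the last $m_0$ explicitly.

\subsection{The random step}

Let $G_1,\ldots,G_{m_1}$ be independent and uniformly distributed in $\Hom_L(E,Y)$. By Lemma \ref{duality}(i), the $\widehat G_j$ are independent uniform functionals on $T$. Put $\bG=(G_1,\ldots,G_{m_1})$, let $\bH'$ be $\bH$ followed by $\bG$, and let $\Phi_i'=\Phi_{D_i}(\bH')\subseteq\Phi_i$.

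\begin{lemma}
\label{inj}
The probability that $\bH'$ is not $\cD$-injective is less than $1/4$.
\end{lemma}
\begin{proof}
If $\bH'$ is not $\cD$-injective, then $\bG(x)\in\bH(D_i^N)$ for some $i$ and some non-zero $x\in D_i^{m_1}$. For fixed $x\neq0$ the vector $\bG(x)$ is uniformly distributed in $Y$, so this has probability $q^{kN-y}$. The total is less than $bq^{km_1+kN-y}=bq^{-\delta}\leq q^{-2}$, by \eqref{gauss} and \eqref{delta}.
\end{proof}

To control the dependences among the spaces $\Phi_i'$, we introduce the following notion. For $1\leq j<J$, a \emph{circuit of size $j$} consists of
\begin{itemize}
\item indices $i_0,i_1,\ldots,i_j\in\{1,\ldots,b\}$, not necessarily distinct,
\item vectors $\phi_a\in\Phi_{i_a}$, for $a=1,\ldots,j$, which are independent over $L$,
\item scalars $\gamma_1,\ldots,\gamma_j\in L^*$ such that $\gamma_aD_{i_0}\neq D_{i_a}$ for at least one $a$.
\end{itemize}
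Circuits do not depend on $\bG$. To a circuit we attach the vector $\phi_0=\sum_{a=1}^j\gamma_a\phi_a$ and the $\F_q$-subspace
\[S=\sum_{a=0}^j\phi_a\otimes D_{i_a}\]
of $T$. We say that the circuit \emph{survives} if $\widehat G_1,\ldots,\widehat G_{m_1}$ all vanish on $S$.

\begin{lemma}
\label{circuits}
The probability that some circuit survives is less than $1/4$.
\end{lemma}
\begin{proof}
Take a circuit of size $j$. Since $\phi_1,\ldots,\phi_j$ are independent over $L$, the sum $\bigoplus_{a=1}^j\phi_a\otimes E$ is direct. Hence $S_1=\sum_{a=1}^j\phi_a\otimes D_{i_a}$ has dimension $kj$. For $x\in D_{i_0}$,
\[\phi_0\otimes x=\sum_{a=1}^j\phi_a\otimes\gamma_ax\]
lies in $S_1$ only if $\gamma_ax\in D_{i_a}$ for all $a$. For some $a$ the subspaces $\gamma_aD_{i_0}$ and $D_{i_a}$ are distinct and of the same dimension, so this fails for some $x$. Thus $\dim S\geq kj+1$, and the circuit survives with probability at most $q^{-m_1(kj+1)}$.

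There are at most $b^{j+1}q^{\ell j}q^{(km_1+\delta)j}$ circuits of size $j$. Put $X=bq^{\ell+\delta}$ and note that $X\geq 8b$. The expected number of surviving circuits is at most
\[q^{-m_1}\sum_{j=1}^{J-1}bX^j<2bX^{J-1}q^{-m_1}\leq\tfrac14X^Jq^{-m_1}.\]
By \eqref{gauss} and \eqref{m1}, $X^J\leq q^{J(\beta+\ell+\delta)}\leq q^{m_1}$.
\end{proof}

\begin{proposition}
\label{random}
The maps $G_1,\ldots,G_{m_1}$ can be chosen so that the following hold.
\begin{itemize}
\item[(a)] $\bH'$ is $\cD$-injective, and hence $\dim\Phi_i'=\delta$ for each $i$.
\item[(b)] If $\phi_{i,1},\ldots,\phi_{i,t_i}$ is a $K_i$-basis of $\Phi_i'$, for $i=1,\ldots,b$, then the whole family $(\phi_{i,a})$ is independent over $L$.
\item[(c)] $\widehat G_1,\ldots,\widehat G_{m_1}$ are linearly independent on $\Psi$.
\end{itemize}
\end{proposition}
\begin{proof}
Condition (c) fails with probability less than $q^{m_1-\dim\Psi}\leq1/4$. By Lemmas \ref{inj} and \ref{circuits}, there is a choice for which (a) and (c) hold and no circuit survives. We show that it satisfies (b).

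The family $(\phi_{i,a})$ consists of at most $b\delta=J$ non-zero vectors. If it is dependent over $L$, take a minimal dependent subfamily and rename its members $\phi_0,\ldots,\phi_j$, where $\phi_a$ belongs to the basis of $\Phi'_{i_a}$. Then $1\leq j<J$, the vectors $\phi_1,\ldots,\phi_j$ are independent over $L$, and $\phi_0=\sum_{a=1}^j\gamma_a\phi_a$ with all $\gamma_a\in L^*$.

Suppose that $\gamma_aD_{i_0}=D_{i_a}$ for every $a$. By the choice of $D_1,\ldots,D_b$, this gives $i_a=i_0$ and $\gamma_a\in K_{i_0}$ for every $a$. We then have a $K_{i_0}$-relation among members of a $K_{i_0}$-basis, which is impossible. So our data form a circuit. It survives, since $\phi_a\in\Phi'_{i_a}$ for $a=0,\ldots,j$. This is a contradiction.
\end{proof}

\subsection{The last maps}

Fix $\bH'$ and bases $(\phi_{i,a})$ as in Proposition \ref{random}.

\begin{proposition}
\label{last}
There are $P_1,\ldots,P_{m_0}\in\Hom_L(E,Y)$ such that $\bH'$ followed by $P_1,\ldots,P_{m_0}$ is $\cD$-injective, and such that $\widehat G_1,\ldots,\widehat G_{m_1},\widehat P_1,\ldots,\widehat P_{m_0}$ are linearly independent on $\Psi$.
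\end{proposition}
\begin{proof}
Both $D_i^{m_0}$ and $\Phi_i'$ are vector spaces over $K_i$, and $km_0\leq\delta$. So the $K_i$-dimension of $D_i^{m_0}$ is at most $t_i$, and there are $K_i$-linear forms
\[\chi_{i,1},\ldots,\chi_{i,t_i}\colon D_i^{m_0}\to K_i\]
with no common zero other than $0$. Write $\chi_{i,a}(x)=\sum_{j=1}^{m_0}\chi_{i,a}^{(j)}(x_j)$.

By Proposition \ref{random}(b), the sum
\[\Sigma=\bigoplus_{i,a}\phi_{i,a}\otimes D_i\]
is direct, and $\dim\Sigma\leq kJ\leq C$. The common kernel of the $\widehat G_j$ in $\Psi$ has dimension $\dim\Psi-m_1\geq m_0+C$. Therefore it contains an $m_0$-dimensional subspace $\Psi_0$ with $\Psi_0\cap\Sigma=\{0\}$. By Lemma \ref{duality}(i), we may prescribe each $\widehat P_j$ arbitrarily on $\Sigma\oplus\Psi_0$. We require that
\[\widehat P_j(\phi_{i,a}\otimes x)=\Tr_{K_i/\F_q}\big(\chi^{(j)}_{i,a}(x)\big)\qquad\mbox{for all } i,a \mbox{ and all } x\in D_i,\]
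and that $\widehat P_1,\ldots,\widehat P_{m_0}$ restrict to a basis of the dual of $\Psi_0$. The second requirement and Proposition \ref{random}(c) give the independence on $\Psi$.

Now suppose that
\[\bH'(x')+\sum_{j=1}^{m_0}P_j(x_j)=0,\qquad x'\in D_i^{N+m_1},\quad x\in D_i^{m_0}.\]
Pair this equation with $\kappa\phi_{i,a}\in\Phi_i'$, where $\kappa\in K_i$. The first term gives $0$ by Lemma \ref{duality}(ii), and so
\[0=\sum_{j=1}^{m_0}\widehat P_j(\phi_{i,a}\otimes\kappa x_j)=\Tr_{K_i/\F_q}\big(\kappa\,\chi_{i,a}(x)\big).\]
Since $\kappa$ and $a$ are arbitrary, all the $\chi_{i,a}(x)$ vanish and hence $x=0$. Then $x'=0$ by Proposition \ref{random}(a).
\end{proof}

Propositions \ref{random} and \ref{last} together prove Theorem \ref{general}.

\subsection{The case of scattered subspaces}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem \ref{general} in the setting of Lemma \ref{dictionary}, starting from a basis of $U$. Here $y=rn$, and every element of $\Hom_L(E,Y)$ has the form $x\mapsto xu$ with $u\in V$. We obtain $m$ new vectors which, together with $U$, generate an $h$-scattered subspace $\widetilde U$ of dimension $\lfloor rn/(h+1)\rfloor$.

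For the second part, identify $T$ with $V^*$, so that the functional attached to $u$ is $\phi\mapsto\langle\phi,u\rangle$. Let $\Psi$ be the annihilator of $W$, which has dimension $\dim V/W$. The new functionals are independent on $\Psi$ if and only if the new vectors are $\F_q$-independent modulo $W$. In this case $\widetilde U\cap W=U$.
\end{proof}

In particular, every $h$-scattered subspace is a section of a maximum one, and the smallest ambient dimension is determined up to an additive constant.

\begin{corollary}
Let $U$ be an $h$-scattered subspace of $W=V(r,q^n)$. Let $W\leq V(R,q^n)$, where $h+1$ divides $Rn$, and put
\[R_0=\frac{(h+1)(rn-\dim U)}{hn}.\]
A maximum $h$-scattered subspace $\widetilde U$ of $V(R,q^n)$ with $\widetilde U\cap W=U$ exists if $R\geq R_0+C(q,n,h+1)$, and does not exist if $R<R_0$.
\end{corollary}
\begin{proof}
Put $m=Rn/(h+1)-\dim U$. Then
\[(R-r)n-m=\frac{hn}{h+1}(R-R_0).\]
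If $\widetilde U$ exists, then $\widetilde U/U$ embeds in $V(R,q^n)/W$, so the left-hand side is non-negative and $R\geq R_0$. Conversely, suppose that $R\geq R_0+C$, where $C=C(q,n,h+1)$. Since $h+1\leq n$, the left-hand side is at least $C$. By \eqref{bound} we have $R_0\geq r$ and $m\geq(R-r)n/(h+1)\geq C$. So Theorem \ref{mainthm} applies.
\end{proof}

\subsection{The case of codes}

Call an $L$-subspace of $E^N$ a \emph{$\cD$-code} if it meets $D^N$ trivially for every $D\in\cD$. In this subsection $\cD$ is closed under multiplication by $L^*$.

\begin{lemma}
\label{greedy}
Every $\cD$-code $\cC\leq E^N$ is contained in the kernel of a $\cD$-injective list $\bH\colon E^N\to Y_0$, for some $L$-space $Y_0$ with $\dim Y_0\leq kN+\log_q|\cD|$.
\end{lemma}
\begin{proof}
Let $\cC'\leq E^N$ be a maximal $\cD$-code containing $\cC$, and let $\bH$ be the projection onto $Y_0=E^N/\cC'$. For $0\neq z\in Y_0$, the preimage of $Lz$ is not a $\cD$-code. Hence $\gamma z\in\bH(D^N)$ for some $\gamma\in L^*$ and $D\in\cD$, that is, $z\in\bH((\gamma^{-1}D)^N)$. So $Y_0$ is covered by $|\cD|$ sets of size $q^{kN}$.
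\end{proof}

\begin{theorem}
\label{Dcodes}
Let $\cC\leq E^N$ be a $\cD$-code and let $M\geq N+5n^4|\cD|$. Then $\cC\times\{0\}^{M-N}$ is contained in a $\cD$-code in $E^M$ whose dimension over $L$ is $\lfloor M(n-k)/\ell\rfloor$.
\end{theorem}
\begin{proof}
Take $\bH$ and $Y_0$ as in Lemma \ref{greedy}. Since $\dim Y_0\leq kM$, we can embed $Y_0$ in an $L$-space $Y$ of dimension $y=\ell\lceil kM/\ell\rceil$. By Theorem \ref{general}, $\bH$ extends to a $\cD$-injective list of length $\lfloor y/k\rfloor\geq M$. Keep its first $M$ members. The kernel of this list is a $\cD$-code containing $\cC\times\{0\}^{M-N}$. As $\ell\mid n$, its dimension over $L$ is at least $(nM-y)/\ell=\lfloor M(n-k)/\ell\rfloor$. It cannot be larger, because the kernel meets $D^M$ trivially.
\end{proof}

Theorem \ref{codethm} is the case in which $E=\F_{q^n}$ and $\cD$ consists of all the subspaces of dimension $d-1$.

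\begin{remark*}
Other choices of $\cD$ give other metrics. For example, let $L=\F_q$, $E=\F_q^n$, and let $\cD$ consist of the coordinate subspaces of dimension $d-1$. Then every $\F_q$-linear code of length $n$ and Hamming distance $d\geq2$ over the alphabet $\F_q^N$ is a subcode of an $\F_q$-linear MDS code with the same length and distance over the alphabet $\F_q^M$, for every $M\geq N+5n^4\binom{n}{d-1}$.
\end{remark*}

\section{The dependence on $q$}
\label{sec:q}

\subsection{An upper bound}

If the length may be multiplied by a constant, then the dependence on $q$ disappears. Here we use the idea of imposing linearity over an auxiliary field, which is taken from \cite{Gia,GN}.

\begin{proposition}
Let $\cC$ be as in Theorem \ref{codethm} and put $k=d-1$. Let $s\geq k(n-k)+2$ be coprime to $\ell$, and let $N'\geq N+n+1$ satisfy $\ell\mid kN'$. Then $\cC\times\{0\}^{sN'-N}$ is contained in an $\F_{q^\ell}$-linear MRD-code of length $sN'$ and minimum distance $d$.
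\end{proposition}
\begin{proof}
Let $E=\F_{q^n}$ and let $\cD$ consist of all its $k$-dimensional subspaces. By Lemma \ref{greedy} and \eqref{gauss}, $\cC$ lies in the kernel of a $\cD$-injective list $\bH\colon E^N\to Y$ with $\dim Y=kN'$. Denote tensoring with $\F_{q^s}$ over $\F_q$ by a subscript $s$. Then $L_s$ is a field. Append to $\bH_s$ a list $\bG$ of $m=N'-N$ independent uniform $L_s$-linear maps $E_s\to Y_s$.

For $D\in\cD$ and $0\neq x\in D_s^m$, the event $\bG(x)\in\bH_s(D_s^N)$ has probability $q^{-skm}$, and it depends only on the $\F_{q^s}$-line through $x$. So injectivity on $D_s^{N'}$ fails with probability less than $1/(q^s-1)$. By \eqref{gauss}, $|\cD|\leq q^s-1$, and hence some $\bG$ works for every $D$.

A basis of $\F_{q^s}$ containing $1$ identifies $E_s^{N'}$ with $E^{sN'}$ and $D_s^{N'}$ with $D^{sN'}$. The kernel of the extended map is a $\cD$-code of codimension $ksN'$. After a permutation of the coordinates, it contains $\cC\times\{0\}^{sN'-N}$.
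\end{proof}

\subsection{A lower bound}

Theorem \ref{lowerthm} says that, for large $q$, a multiplicative loss cannot be avoided. In this subsection $N\geq30$, $q\geq4N^4$ and $z=\binom{N+1}{2}$. For a point $P$ we write $P^{q^i}$ for its conjugates over $\F_q$.

\begin{lemma}
\label{point}
There is a point $P\in\PG(2,q^z)$ with the following property. If $s\mid z$ and $\binom{t+2}{2}\leq z/s$, then the points $P^{q^{sv}}$, $0\leq v<z/s$, lie on no curve of degree $t$ over $\overline{\F}_q$.
\end{lemma}
\begin{proof}
For $s\mid z$, let $t_s\geq0$ be the largest integer such that $w_s:=\binom{t_s+2}{2}\leq z/s$. Let $X_0,Y_0,\ldots,X_{z-1},Y_{z-1}$ be indeterminates. Evaluate the $w_s$ monomials in two variables of degree at most $t_s$ at the points $(X_{sv},Y_{sv})$, $0\leq v<w_s$, and let $\Delta_s$ be the determinant of the resulting matrix. It is a non-zero polynomial of degree at most $t_sw_s\leq\sqrt2\,(z/s)^{3/2}$. Hence $\Delta=\prod_{s\mid z}\Delta_s$ has degree at most
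\[\sqrt2\,z^{3/2}\sum_{s\geq1}s^{-3/2}<4z^{3/2}\leq4N^3<q.\]
Substitute $X_i=\xi^{q^i}$ and $Y_i=\eta^{q^i}$, and write $\xi,\eta\in\F_{q^z}$ in a basis over $\F_q$. This is an invertible linear change of variables. So $\Delta$ becomes a non-zero polynomial of degree less than $q$ in the $2z$ coordinates of $\xi$ and $\eta$, and it cannot vanish on the whole of $\F_q^{2z}$. Take $P=(1:\xi:\eta)$, where $\Delta$ does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
Take $P$ as in Lemma \ref{point}. For $s=1$ we have $w_1=z$, so the $z$ conjugates of $P$ are distinct and lie on no curve of degree $N-1$. By Result \ref{HB}, there is an $(N+1)\times N$ matrix $A(X)$ of linear forms over $\F_q$ which has rank less than $N$ exactly at these conjugates. In particular it has rank $N$ at every point of $\PG(2,q)$.

Identify $\F_q^3$ with a subspace $E_0$ of $\F_{q^n}$. Let $H_j(x)$ be the $j$-th column of $A(x)$, for $x\in E_0$, and let $\cC$ be the kernel of $\bH\colon E_0^N\to\F_q^{N+1}$. A word of rank one in $E_0^N$ has the form $(c_1x,\ldots,c_Nx)$ with $c\in\F_q^N$ and $x\in E_0$ non-zero. Its image is $A(x)c\neq0$. So $\cC$ has minimum distance at least $2$.

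Suppose that $N\leq M\leq4N/3$ and that a code as in the statement contains $\cC\times\{0\}^{M-N}$. It is the kernel of an $\F_q$-linear map $\pi\colon\F_{q^n}^M\to\F_q^M$. For $x\in E_0$, let $B(x)$ be the matrix of the map $c\mapsto\pi(c_1x,\ldots,c_Mx)$ on $\F_q^M$. Its entries are linear forms in $x$, and it is invertible for $x\neq0$. Since $\pi$ vanishes on $\cC\times\{0\}^{M-N}$, the first $N$ columns of $B(X)$ form a matrix $\Theta A(X)$ with $\Theta$ constant. Therefore $\det B(X)$ is a form of degree $M$ over $\F_q$ which vanishes at $P$ but at no point of $\PG(2,q)$.

Let $f$ be an irreducible factor of $\det B$ over $\F_q$ with $f(P)=0$, and let $e\leq4N/3$ be its degree. Then $f$ is a product of $s$ conjugate absolutely irreducible forms of degree $t=e/s$, defined over $\F_{q^s}$. Since $\sqrt q\geq2N^2>e^2$ and $f$ has no rational zero, Result \ref{HW} gives $s\geq2$.

One of these forms vanishes at $P$. It then vanishes at every $P^{q^{sv}}$, and hence at every $P^{q^{s'v}}$, where $s'=\gcd(s,z)$. By Lemma \ref{point}, $\binom{t+2}{2}>z/s'\geq z/s$, that is,
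\[\frac{e^2}{s}+3e+2s>N(N+1).\]
The left-hand side is convex in $s$, and $2\leq s\leq e$. So it is at most
\[\max\left\{\frac{e^2}{2}+3e+4,\;6e\right\}\leq\frac89N^2+4N+4.\]
For $N\geq30$ this is less than $N(N+1)$, a contradiction.
\end{proof}

\begin{remark*}
In Theorem \ref{codethm}, the extra coordinates cannot be replaced by the assumption that $\cC$ is far below the bound, for any $q$. Let $\ell=1$ and $N>n>d$. Take a $d$-dimensional subspace $E_0$ of $\F_{q^n}$ and an $\F_q$-linear MRD-code $\cC_0\leq E_0^{N-1}$ with minimum distance $d$, cf.\ \cite{Del}. Then $\cC=\cC_0\times\{0\}$ has dimension only $N-1$. An $\F_q$-linear MRD-code of length $N$ and minimum distance $d$ meets $E_0^N$ in dimension at least $N$. If it contained $\cC$, it would contain a word $(u,x)\in E_0^N\setminus\cC$. Choose a hyperplane $D$ of $E_0$ containing $x$. Since $E_0^{N-1}=\cC_0\oplus D^{N-1}$, subtracting a suitable word of $\cC$ would leave a non-zero codeword in $D^N$, of rank less than $d$.
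\end{remark*}

\begin{thebibliography}{99}

\bibitem{AP} Y. Aubry, M. Perret, A Weil theorem for singular curves, in: \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, Berlin, 1996, 1--7.

\bibitem{BBL} S. Ball, A. Blokhuis, M. Lavrauw, Linear $(q+1)$-fold blocking sets in $\PG(2,q^4)$, \emph{Finite Fields Appl.} 6 (2000), 294--301.

\bibitem{BCM} D. Bartoli, B. Csajb\'ok, M. Montanucci, On a conjecture about maximum scattered subspaces of $\F_{q^6}\times\F_{q^6}$, \emph{Linear Algebra Appl.} 631 (2021), 111--135.

\bibitem{BGMN} D. Bartoli, A. Giannoni, G. Marino, A. Neri, An infinite family of non-extendable MRD codes, arXiv:2603.27748.

\bibitem{BGMP} D. Bartoli, M. Giulietti, G. Marino, O. Polverino, Maximum scattered linear sets and complete caps in Galois spaces, \emph{Combinatorica} 38 (2018), 255--278.

\bibitem{BL} A. Blokhuis, M. Lavrauw, Scattered spaces with respect to a spread in $\PG(n,q)$, \emph{Geom. Dedicata} 81 (2000), 231--243.

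\bibitem{BH} D. Bryant, D. Horsley, A proof of Lindner's conjecture on embeddings of partial Steiner triple systems, \emph{J. Combin. Des.} 17 (2009), 63--89.

\bibitem{BR} E. Byrne, A. Ravagnani, Covering radius of matrix codes endowed with the rank metric, \emph{SIAM J. Discrete Math.} 31 (2017), 927--944.

\bibitem{CMPZ} B. Csajb\'ok, G. Marino, O. Polverino, F. Zullo, Maximum scattered linear sets and MRD-codes, \emph{J. Algebraic Combin.} 46 (2017), 517--531.

\bibitem{CMPZullo} B. Csajb\'ok, G. Marino, O. Polverino, F. Zullo, Generalising the scattered property of subspaces, \emph{Combinatorica} 41 (2021), 237--262.

\bibitem{Del} Ph. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{Eis} D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics 229, Springer, New York, 2005.

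\bibitem{Evans} T. Evans, Embedding incomplete latin squares, \emph{Amer. Math. Monthly} 67 (1960), 958--961.

\bibitem{Gia} A. Giannoni, Evasive subspaces, minimal rank-metric codes and subspace designs via auxiliary fields, arXiv:2611.08627.

\bibitem{GN} A. Giannoni, A. Neri, A probabilistic construction of maximum $h$-scattered subspaces, arXiv:2610.32737.

\bibitem{GR} A. Gruica, A. Ravagnani, Common complements of linear subspaces and the sparseness of MRD codes, \emph{SIAM J. Appl. Algebra Geom.} 6 (2022), 79--110.

\bibitem{Keevash} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{Sheekey} J. Sheekey, A new family of linear maximum rank distance codes, \emph{Adv. Math. Commun.} 10 (2016), 475--488.

\bibitem{ZZ} G. Zini, F. Zullo, Scattered subspaces and related codes, \emph{Des. Codes Cryptogr.} 89 (2021), 1853--1873.

\end{thebibliography}

\end{document}
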